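\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Dgm}{\mathrm{Dgm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Smoothness of Persistence Barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leygonie, Oudot and Tillmann proved that the barcodes of a smooth family of functions on a closed manifold vary smoothly near any Morse function with distinct critical values. We give a short proof that uses neither the Stability Theorem, nor the Morse lemma, nor cell attachments. A barcode is determined by the critical values together with the persistent homology at one level in each gap between them. The former vary smoothly, and a chain of three inclusions shows that the latter does not vary at all. The same description proves the companion theorem for simplicial complexes. It also covers families of finite regularity and families with repeated critical values.

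\medskip
\noindent 2020 \textit{Mathematics Subject Classification}: 55N31, 58K05
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

To run gradient descent on a topological loss, one has to know how the barcode of a function $f_\theta$ responds to a change of the parameter $\theta$. Leygonie, Oudot and Tillmann~\cite{LOT} call a barcode valued map differentiable when its bars can locally be listed so that their endpoints are differentiable functions of $\theta$. Their main result for functions on a closed manifold~\cite[Theorem~6.1]{LOT} provides such a list whenever $f_\theta$ is Morse with distinct critical values. Its counterpart for simplicial complexes~\cite[Theorem~4.9]{LOT} provides one for generic $\theta$.

That the critical values move smoothly is a direct consequence of the implicit function theorem. The substance of the result is that they remain paired into bars in the same way. The purpose of this paper is to show how little is needed to prove this.

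\subsection{Related work}

The proof in~\cite{LOT} relies on two theories. Morse theory, through the attachment of one cell per critical point and a long exact sequence, gives a bijection between critical points and endpoints of bars. The Stability Theorem~\cite{CEH} then supplies a matching between the barcodes of nearby functions, and a separation estimate shows that this matching respects the bijections. One could substitute the special case of stability known as the Easy Bijection Lemma, which rests on the Box Lemma~\cite{CEH}, or draw on the more recent proofs of stability~\cite{ST,Moy}. Our argument needs no statement about matchings at all. Table~\ref{tab} compares it with the original one.

A second route is to conjugate nearby functions or their gradient flows. It is sketched in~\cite[Remark~6.2]{LOT} by way of structural stability~\cite{PS}. In a similar vein, Leygonie and Beers~\cite{LB} use work of Mather and Cerf to show that nearby Morse functions with the same critical values differ by a diffeomorphism. Such theorems fix the pairing, but they are deeper than the statement at hand.

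On a simplicial complex, differentiability comes from the fact that the pairing depends only on the order of the simplices. This idea appears in~\cite{GHO,LOT,CCG,Hickok}, and we use it too. See~\cite{survey} for a recent survey.

The individual tools below are classical. Reading a barcode at levels placed between the critical values is how diagrams are defined in~\cite{CEH}. That endpoints are critical values follows from the deformation theorem~\cite[Theorem~3.1]{Milnor}, see for instance~\cite[Section~3.5]{FFQT}. Alternating inclusions between the sublevel sets of two close functions are familiar from homology inference~\cite{CL,CEH}, and an algebraic relative is Lesnick's lemma turning a small interleaving into an isomorphism~\cite[Lemma~6.7]{Lesnick}. We track critical points exactly as in~\cite{LOT}. Our contribution is the observation that these elementary facts suffice.

\begin{table}[ht]
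\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.22\textwidth}|p{0.37\textwidth}|p{0.29\textwidth}|}
\hline
\textbf{Step} & \textbf{Proof in~\cite{LOT}} & \textbf{This paper} \\ \hline
Critical values move smoothly & Implicit function theorem & Implicit function theorem \\ \hline
Endpoints are critical values & Deformation theorem, openness of the Morse condition, cell attachment, long exact sequence & Deformation along the gradient, proved in the text \\ \hline
The pairing is locally constant & Stability Theorem, then an analysis of the resulting matching & The three inclusions in~\eqref{eq:chain} \\ \hline
\end{tabular}
\caption{What each proof of Theorem~\ref{thm:main} uses.}
\label{tab}
\end{table}

\subsection{Contributions and outline of the paper}

After fixing definitions in Section~\ref{sec:prelim}, we record in Section~\ref{sec:sample} how to recover a barcode from a finite list of possible endpoints, called a \emph{grid}, and a finite sequence of homology groups, called a \emph{sample}. If the grid moves smoothly and the sample keeps its isomorphism type, then the barcode moves smoothly.

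In Section~\ref{sec:discrete} we apply this to simplicial complexes, where the sample is literally constant. This gives Theorems~4.7 and~4.9 of~\cite{LOT} (Theorem~\ref{thm:discrete}), with genericity obtained by maximizing the number of distinct filtration values.

In Section~\ref{sec:smooth} we prove Theorem~6.1 of~\cite{LOT} in full (Theorem~\ref{thm:main}). The proof is independent of Section~\ref{sec:discrete}. The reason it is short is that the Stability Theorem must handle arbitrary perturbations, whereas here we know where the critical values of \emph{both} functions lie. Beyond the definitions, we use only the implicit function theorem, the existence of flows on a closed manifold, and the homotopy invariance of homology. As a by-product, the hypotheses on regularity and multiplicity can be weakened (Proposition~\ref{prop:general} and Corollary~\ref{cor:generic}).

\section{Preliminary notions}
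\label{sec:prelim}

Homology has coefficients in a fixed field. The parameter space $\M$ is a smooth finite-dimensional manifold without boundary, and \emph{generic} means open and dense. Our conventions agree with those of~\cite{LOT}.

\subsection{Persistent homology and barcodes}

Let $f$ be a bounded real function on a space $\X$, and write $\X_f^t:=\{f\leqslant t\}$. The spaces $H_p(\X_f^t)$, $t\in\R$, with the maps induced by inclusions, form the \emph{persistent homology} of $f$ in degree $p$. For a non-empty interval $J$, the \emph{interval module} $\I_J$ consists of the field at each index in $J$, with identity maps between these copies, and of zero elsewhere.

\begin{definition}
The function $f$ is \emph{tame} if, in each degree $p$, its persistent homology is isomorphic to a finite sum $\bigoplus_{J\in\mathcal J}\I_J$. The intervals $J$ are the \emph{bars}, and the \emph{barcode} is the multiset
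\[
\Dgm_p(f):=\{(\inf J,\sup J)\}_{J\in\mathcal J}\cup\Delta^\infty,
\]
where $\Delta^\infty$ is the diagonal of $\R^2$ with countably infinite multiplicity.
\end{definition}

Since $f$ is bounded, $\inf J$ is always finite. A bar reduced to a point is absorbed by $\Delta^\infty$. We write $Bar$ for the set of all unions of $\Delta^\infty$ with a finite multiset in $\R\times(\R\cup\{+\infty\})$.

We also consider finite sequences $\V=(V_1\to\cdots\to V_N)$ that are finite sums of interval modules $\I_{\{i,\dots,j-1\}}$ with $1\leqslant i<j\leqslant N+1$. The multiset $T(\V)$ of the pairs $(i,j)$ that occur depends only on the isomorphism type of $\V$.\footnote{This is the usual uniqueness of barcodes. Explicitly, let $\rho_{k,l}$ be the rank of $V_k\to V_l$, where $V_0=V_{N+1}=0$. It counts the pairs with $i\leqslant k$ and $j>l$, so $(i,j)$ occurs $\rho_{i,j-1}-\rho_{i-1,j-1}-\rho_{i,j}+\rho_{i-1,j}$ times.}

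\subsection{Differentiability of barcode valued maps}

\begin{definition}[{\cite[Definition~3.3]{LOT}}]
\label{def:diff}
Let $0\leqslant r\leqslant\infty$. A map $B:\M\to Bar$ is \emph{$r$-differentiable at $\theta$} if there are $C^r$ real functions $b_1,d_1,\dots,b_m,d_m,v_1,\dots,v_n$ on an open neighborhood $U$ of $\theta$ such that
\[
B(\theta')=\{(b_k(\theta'),d_k(\theta'))\}_{k=1}^m\cup\{(v_l(\theta'),+\infty)\}_{l=1}^n\cup\Delta^\infty
\qquad\text{for all }\theta'\in U.
\]
Together these functions form a \emph{local lift} $U\to\R^{2m}\times\R^n$ of $B$. A map to $Bar^{d+1}$ is $r$-differentiable when all its components are.
\end{definition}

\section{Barcodes from finitely many sublevel sets}
\label{sec:sample}

\begin{definition}
Real numbers $c_1<\dots<c_N$ form a \emph{grid} for $f$ if the inclusion $\X_f^s\subseteq\X_f^t$ induces isomorphisms in homology whenever $[s,t]$ contains none of them. We set $c_{N+1}:=+\infty$. A \emph{sample} of $f$ in degree $p$, relative to this grid, is any sequence
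\[
H_p(\X_f^{a_1})\longrightarrow\cdots\longrightarrow H_p(\X_f^{a_N})
\qquad\text{with } c_i<a_i<c_{i+1}\text{ for all } i.
\]
\end{definition}

\begin{lemma}
\label{lem:sample}
Let $f$ be tame, with grid $c_1<\dots<c_N$ and sample $\V$ in degree $p$. Then
\begin{equation}
\label{eq:sample}
\Dgm_p(f)=\{(c_i,c_j)\}_{(i,j)\in T(\V)}\cup\Delta^\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be a finite endpoint of a bar $J$. Arbitrarily close to $e$ there are a level in $J$ and a level outside $J$. The map between these two levels is not an isomorphism, since it is not one on the summand $\I_J$. So $e$ belongs to the grid. Thus $(\inf J,\sup J)=(c_i,c_j)$ for some $i\leqslant j$, and $J$ contains $a_k$ exactly when $i\leqslant k<j$. If $i<j$, then $J$ contributes $(i,j)$ to $T(\V)$ and $(c_i,c_j)$ to the barcode. If $i=j$, it affects neither.
\end{proof}

\begin{corollary}
\label{cor:lift}
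Let $U\subseteq\M$ be open and let $(f_\theta)_{\theta\in U}$ be tame functions with grids $c_1(\theta)<\dots<c_N(\theta)$ of class $C^r$ in $\theta$. If each $f_\theta$ has a sample in degree $p$ isomorphic to one fixed sequence $\V$, then $\theta\mapsto\Dgm_p(f_\theta)$ is $r$-differentiable on $U$.
\end{corollary}

\begin{proof}
The multiset $T(\V)$ does not depend on $\theta$, so~\eqref{eq:sample} has the form required by Definition~\ref{def:diff}. The pairs with $j=N+1$ give the infinite bars.
\end{proof}

\section{The case of functions on a simplicial complex}
\label{sec:discrete}

Let $K$ be a finite simplicial complex. A \emph{filter function} is a map $K\to\R$ whose sublevel sets are subcomplexes. Such functions are tame~\cite{ZC}. Let $F:\M\to\R^K$ take values in filter functions, and set $B_p:=\Dgm_p\circ F$. The values of $F(\theta)$ define a pre-order on $K$, and we denote by $\tilde\M$ the set of parameters near which this pre-order is constant.

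\begin{theorem}[{\cite[Theorems~4.7 and~4.9]{LOT}}]
\label{thm:discrete}
Let $0\leqslant r\leqslant\infty$. If $F$ is $C^r$ on an open set $U$, then $B_p$ is $r$-differentiable on $U\cap\tilde\M$. If $F$ is continuous on $\M$, then $\tilde\M$ is generic. Hence $B_p$ is generically $r$-differentiable when $F$ is continuous and generically $C^r$.
\end{theorem}

\begin{proof}
Let $\theta\in U\cap\tilde\M$. Choose simplices $\sigma_1,\dots,\sigma_N$ realizing the distinct values of $F(\theta)$ in increasing order. For $\theta'$ near $\theta$ the pre-order is unchanged, so the distinct values of $F(\theta')$ are the numbers $c_i(\theta'):=F(\theta')(\sigma_i)$, in increasing order. They form a grid of class $C^r$. At any level between $c_i(\theta')$ and $c_{i+1}(\theta')$, the sublevel set consists of the simplices that are at most $\sigma_i$ in the pre-order. The sample is therefore independent of $\theta'$, and Corollary~\ref{cor:lift} applies. The genericity of $\tilde\M$ is the next lemma.
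\end{proof}

\begin{lemma}
\label{lem:generic}
Let $g_1,\dots,g_n$ be continuous real functions on a topological space. The points near which the pre-order of their values is constant form a generic set.
\end{lemma}

The argument is the familiar one showing that the rank of a smooth map is locally constant on a dense set.

\begin{proof}
The set is open by definition. In any non-empty open set $W$, choose $\theta$ maximizing the number of distinct values among the $g_i(\theta)$. The strict inequalities between these values persist on a neighborhood of $\theta$ in $W$. The equalities persist there as well, since breaking one would increase the number of distinct values.
\end{proof}

\section{The case of functions on a manifold}
\label{sec:smooth}

Let $\X$ be a smooth compact $d$-manifold without boundary, equipped with any Riemannian metric. Let $(f_\theta)_{\theta\in\M}$ be a family of tame functions on $\X$, and set
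\[
B:\theta\in\M\longmapsto(\Dgm_0(f_\theta),\dots,\Dgm_d(f_\theta))\in Bar^{d+1}.
\]
As in~\cite{LOT}, tameness is assumed so that $B$ is defined. We call the family \emph{smooth}, or $C^r$, when $\tilde F(\theta,x):=f_\theta(x)$ is so on $\M\times\X$.\footnote{The hypothesis in~\cite{LOT} is that $\theta\mapsto f_\theta$ takes smooth curves in $\M$ to smooth curves in $C^\infty(\X,\R)$. As recalled there before the theorem is stated, this implies that $\tilde F$ is smooth~\cite[Corollary~11.9]{Michor}.} A function is \emph{Morse} if its Hessian is invertible at every critical point.

\subsection{Smoothness of the barcode valued map}

\begin{theorem}[{\cite[Theorem~6.1]{LOT}}]
\label{thm:main}
Suppose that the family is smooth, and that $f_\theta$ is Morse and takes distinct values at distinct critical points. Then $B$ is $\infty$-differentiable at $\theta$.
\end{theorem}

\begin{proof}
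By Corollary~\ref{cor:lift}, it is enough to establish the following for all $\theta'$ in some open neighborhood $U$ of $\theta$:
\begin{itemize}
\item[(i)] The critical values of $f_{\theta'}$ are $c_1(\theta')<\dots<c_N(\theta')$, for smooth functions $c_i:U\to\R$.
\item[(ii)] These values form a grid for $f_{\theta'}$.
\item[(iii)] In each degree, $f_{\theta'}$ has a sample isomorphic to a fixed sample of $f_\theta$.
\end{itemize}

\paragraph*{Proof of assertion (i):}
The critical points of $f_\theta$ are isolated, hence finite in number. List them as $x_1,\dots,x_N$ by increasing value. In a chart at $x_i$, the implicit function theorem applies to the equation $\partial_x\tilde F(\theta',x)=0$, because the Hessian is invertible. It gives open neighborhoods $U$ of $\theta$ and $O_i$ of $x_i$, and smooth maps $\pi_i:U\to O_i$, such that $\pi_i(\theta')$ is the unique critical point of $f_{\theta'}$ in $O_i$. On the compact set $\X\setminus\bigcup_iO_i$ the gradient of $f_\theta$ does not vanish, so neither does that of $f_{\theta'}$ if $U$ is small. The critical values of $f_{\theta'}$ are then the numbers $c_i(\theta'):=\tilde F(\theta',\pi_i(\theta'))$. They are smooth in $\theta'$, and they remain strictly ordered if $U$ is small.

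\paragraph*{Proof of assertion (ii):}
Let $[s,t]$ contain no critical value of $g:=f_{\theta'}$. By compactness, $\|\nabla g\|^2\geqslant\delta$ on $g^{-1}([s,t])$ for some $\delta>0$. Along the flow $\varphi_\tau$ of $-\nabla g$, the function $g$ never increases, and it decreases at rate at least $\delta$ while its value lies in $[s,t]$. Hence $\varphi_\tau$ maps each of $\X_g^s$ and $\X_g^t$ into itself for $\tau\geqslant0$, and $\varphi_{\tau_0}$ maps $\X_g^t$ into $\X_g^s$ for $\tau_0:=(t-s)/\delta$. So $\varphi_{\tau_0}$ is a homotopy inverse of the inclusion $\X_g^s\subseteq\X_g^t$, both homotopies being $(\varphi_\tau)_{0\leqslant\tau\leqslant\tau_0}$.

\paragraph*{Proof of assertion (iii):}
Choose $a_1,\dots,a_N$ and $\e>0$ such that
\[
c_i(\theta')<a_i<a_i+3\e<c_{i+1}(\theta')\qquad(1\leqslant i\leqslant N)
\]
holds at $\theta'=\theta$. By continuity and the compactness of $\X$, we can shrink $U$ so that every $\theta'\in U$ satisfies these inequalities as well as $\|f_{\theta'}-f_\theta\|_\infty\leqslant\e$. Write $f:=f_\theta$ and $g:=f_{\theta'}$. Inclusions of sublevel sets then induce maps
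\begin{equation}
\label{eq:chain}
H_p(\X_f^{a_i})\xrightarrow{\ \alpha_i\ }H_p(\X_g^{a_i+\e})\xrightarrow{\ \beta_i\ }H_p(\X_f^{a_i+2\e})\xrightarrow{\ \gamma_i\ }H_p(\X_g^{a_i+3\e}).
\end{equation}
By~(ii) for $f$ and for $g$, both $\beta_i\alpha_i$ and $\gamma_i\beta_i$ are isomorphisms. So $\beta_i$ is surjective and injective, and therefore $\alpha_i$ is an isomorphism. Being induced by inclusions, the $\alpha_i$ commute with the maps from index $i$ to index $i+1$. They thus form an isomorphism from the sample of $f$ at the levels $a_i$ to the sample of $g$ at the levels $a_i+\e$.
\end{proof}

\subsection{Discussion: weaker hypotheses}

Non-degeneracy and multiplicity one were used only in assertion~(i). The rest of the proof shows that a barcode is as smooth as the set of critical values.

\begin{proposition}
\label{prop:general}
Let the family be $C^2$, and let $0\leqslant r\leqslant\infty$. Suppose that, for $\theta'$ near $\theta$, the distinct critical values of $f_{\theta'}$ are given by $C^r$ functions $c_1(\theta')<\dots<c_N(\theta')$. Then $B$ is $r$-differentiable at $\theta$.
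\end{proposition}

\begin{proof}
The gradients are $C^1$, so their flows exist and are continuous. The proofs of (ii) and (iii) apply unchanged, and Corollary~\ref{cor:lift} concludes.
\end{proof}

\begin{corollary}
\label{cor:generic}
Let the family be $C^r$ with $2\leqslant r\leqslant\infty$, and let $W$ be the set of parameters $\theta$ for which $f_\theta$ is Morse. Then $W$ is open, and $B$ is $r$-differentiable on a generic subset of $W$. This subset contains every $\theta\in W$ for which distinct critical points have distinct values.
\end{corollary}

\begin{proof}
Let $\theta\in W$. The construction of the maps $\pi_i$ and $c_i$ in~(i) does not need the values to be distinct, and it now gives maps of class $C^{r-1}$ on a neighborhood $U$ of $\theta$. If $U$ is small, the Hessians at the points $\pi_i(\theta')$ stay invertible, so $U\subseteq W$. Since $\partial_x\tilde F$ vanishes at critical points, the chain rule gives the classical envelope formula
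\begin{equation}
\label{eq:envelope}
d_{\theta'}c_i=\partial_\theta\tilde F(\theta',\pi_i(\theta')).
\end{equation}
The right-hand side is $C^{r-1}$, so $c_i$ is $C^r$. By Lemma~\ref{lem:generic}, the pre-order of the $c_i$ is locally constant on a generic subset $U'$ of $U$, which contains $\theta$ if the $c_i(\theta)$ are distinct. Near a point of $U'$, discard repetitions among the $c_i$, sort the remaining functions, and apply Proposition~\ref{prop:general}. The union of the sets $U'$, for $\theta\in W$, is the required subset.
\end{proof}

The coordinates of the resulting local lift are among the $c_i$, so~\eqref{eq:envelope} also gives its differential.

\subsection{A simple example}

Let $\X$ be the unit sphere in $\R^{d+1}$, let $\M$ be the space of positive definite symmetric matrices, and let $f_A(x):=\frac12\langle Ax,x\rangle$. These functions are tame, being continuous and semi-algebraic on a compact set. The critical points of $f_A$ are the unit eigenvectors of $A$, and its critical values are half the eigenvalues. As $f_A(-x)=f_A(x)$, every critical value is repeated, and Theorem~\ref{thm:main} applies at no parameter.\footnote{This family is an instance of~\cite[Example~6.4]{LOT}. It shows that the submersion hypothesis of~\cite[Proposition~6.3]{LOT} does not by itself make multiplicity one generic. By Corollary~\ref{cor:generic}, density of the Morse parameters is enough for generic differentiability.} Simple eigenvalues depend smoothly on the matrix, however, so by Proposition~\ref{prop:general} the map $B$ is $\infty$-differentiable at every $A$ with simple spectrum. The same reasoning applies to Hermitian matrices on the unit sphere of $\mathbb{C}^{d+1}$, where the critical points come in circles and no member of the family is Morse.

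\end{document}
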